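\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\e}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{fact}{Fact}
\newenvironment{pf}{\par\noindent\textbf{Proof}: }{\hfill$\Box$\par\medskip}

\begin{document}
\title{The law of the iterated logarithm for the $L_1$ error\\
of kernel density estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
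\maketitle

\begin{abstract}
Let $f_{n,h}$ be a kernel estimator, with bandwidth $h$, of an arbitrary density
$f$ on $\R^d$. We prove that $\|f_{n,h}-\E f_{n,h}\|_1$, centred at its mean,
obeys a law of the iterated logarithm whose constant is explicit and does not
depend on $f$. The law holds uniformly over general sets of bandwidths, and a
series gives the exact price of this uniformity. We also prove a moderate
deviation principle for every $f$, in a zone whose order cannot be enlarged.
For the error $\|f_{n,h}-f\|_1$, we find the exact law when $f$ lies in a Sobolev
space, for bandwidths up to and including the optimal order. Without smoothness
this last law is false: for some bounded density the fluctuations reach the order
$\sqrt{\log n/n}$ allowed by the bounded differences inequality.
\end{abstract}

\noindent{\large Key Words:} Kernel density estimation, $L_1$ error, law of the
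iterated logarithm, moderate deviations, uniformity in the bandwidth.

\section{Introduction and statement of the main results}

Let $X_1,X_2,\ldots$ be independent random vectors of $\R^d$ with common law $P$
and Lebesgue density $f$. For a kernel $K$ and a bandwidth $h>0$, put
$K_h:=h^{-d}K(\cdot/h)$ and $f_{n,h}:=n^{-1}\sum_{i\le n}K_h(\cdot-X_i)$. We
study the almost sure behaviour of
\begin{align*}
\xi_n(h)&:=\sqrt n\,\big(\|f_{n,h}-\E f_{n,h}\|_1-\E\|f_{n,h}-\E f_{n,h}\|_1\big),\\
\zeta_n(h)&:=\sqrt n\,\big(\|f_{n,h}-f\|_1-\E\|f_{n,h}-f\|_1\big).
\end{align*}
Replacing one observation moves either quantity by at most $2\|K\|_1/\sqrt n$.
As observed by Devroye (1991), the bounded differences inequality then gives
\begin{equation}\label{dev}
\PP(\pm\xi_n(h)>x)\vee\PP(\pm\zeta_n(h)>x)\le \exp\big(-x^2/(2\|K\|_1^2)\big),\qquad x>0.
\end{equation}
Along any bandwidth sequence, both are therefore almost surely $O(\sqrt{\log n})$,
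whatever $f$ is. The known central limit theorems suggest that the true order is
$\sqrt{\log\log n}$. For the squared $L_2$ norm, Gin\'e and Mason (2004) proved
such a law of the iterated logarithm, using the expansion of the square as a
$U$-statistic. The $L_1$ norm has no such expansion. To our knowledge the
question has remained open for it, even for a smooth density and a single
sequence $h_n=n^{-u}$.

We answer it for both quantities, and the two answers differ. For $\xi_n$ the law
holds for \emph{every} density, with a universal constant, and uniformly in the
bandwidth (Theorem \ref{T2}). It rests on a moderate deviation principle that
also holds for every density (Theorem \ref{T3}). For $\zeta_n$ the law holds
under Sobolev smoothness (Theorem \ref{T4}) and fails in general (Theorem
\ref{T5}). Section \ref{S2} contains the proofs of the positive results and
Section \ref{S3} the counterexample.

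\subsection{A result of Gin\'e, Mason and Zaitsev}

We work under two conditions on the kernel.
\begin{itemize}
\item[$(HK1)$] $K$ is a bounded Borel function, vanishes outside $[-1/2,1/2]^d$,
and $\int K=1$.
\item[$(HK2)$] For some $\alpha\in(0,1]$ and $C<\infty$,
$\|K_\rho-K\|_1\le C|\rho-1|^\alpha$ for all $\rho\in[1/2,2]$.
\end{itemize}
Under $(HK1)$, condition $(HK2)$ is met by H\"older kernels and by kernels of
bounded variation. It makes $\xi_n$ and $\zeta_n$ continuous in $h$, so all the
suprema below are measurable. Let $\W$ be a Gaussian white noise on $\R^d$ and set
\[
\Gamma(v):=\int K(v-u)\,\W(du),\qquad
\Sigma(y):=\int\Cov\big(|\Gamma(0)+y|,|\Gamma(v)+y|\big)\,dv,\qquad
\sigma_0^2:=\Sigma(0).
\]
If $\varrho$ is the correlation function of $\Gamma$, then
$\sigma_0^2=\frac2\pi\|K\|_2^2\int(\varrho\arcsin\varrho+\sqrt{1-\varrho^2}-1)$.
For the uniform kernel on the line, $\sigma_0^2=3/2-4/\pi$.

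Devroye and Gy\"orfi (1985) asked for the limit distribution of the $L_1$ error.
Cs\"org\H{o} and Horv\'ath (1988) and Horv\'ath (1991) found it under regularity
conditions on $f$. The next result needs none. It is due to Mason (see Eggermont
and LaRiccia (2001), Theorem 8.9), and Gin\'e, Mason and Zaitsev (2003) extended
it to processes indexed by the kernel.

\begin{theo}[Mason; Gin\'e, Mason, Zaitsev]\label{T1}
Let $d=1$, and assume $(HK1)$, $h_n\to0$ and $nh_n^2\to\infty$. For every density
$f$, $\xi_n(h_n)$ converges in law to $N(0,\sigma_0^2)$.
\end{theo}

Two earlier contributions come close to our subject. Zaitsev (2014, 2018) showed,
in the setting of Theorem \ref{T1}, that the tails of $\xi_n(h_n)$ are equivalent
to Gaussian tails in a zone that depends on $f$. For piecewise H\"older densities
his zone is $o(h_n^{-1/6})$, and for a general density it comes with no rate.
Gao (2008) obtained moderate deviations and a law of the iterated logarithm for
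$\|f_{n,h_n}-\E f_{n,h_n}\|_1$ without subtracting the mean. That mean is at
least of order $(nh_n^d)^{-1/2}$. A law of that form thus requires
$h_n^d\log\log n$ to stay away from zero, which excludes every power of $n$.

\subsection{Exact rates for every density}

Let the bandwidth range over nonempty sets $\HH_n\subset[n^{-1/d},1]$ such that
\begin{itemize}
\item[$(HV)$] $n(\inf\HH_n)^d\to\infty$ and $(\sup\HH_n)^d\log\log n\to0$.
\end{itemize}
No regularity in $n$ is assumed. Let $\NN_k$ be the number of integers $j$ such
that $[2^{-j-1},2^{-j})$ meets $\bigcup_{2^k\le n<2^{k+1}}\HH_n$, and define
\[
\gamma:=\inf\Big\{c>0:\ \sum_{k\ge1}\NN_k\,k^{-c}<\infty\Big\}.
\]
Since $1\le\NN_k=O(k)$, we have $1\le\gamma\le2$.

\begin{theo}\label{T2}
Assume $(HK1)$, $(HK2)$ and $(HV)$. For every density $f$ and either choice of
sign, almost surely,
\[
\limsup_{n\to\infty}\ \sup_{h\in\HH_n}\frac{\pm\xi_n(h)}{\sqrt{2\log\log n}}
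=\sigma_0\sqrt\gamma .
\]
\end{theo}

\begin{rem}
If $\HH_n=\{h_n\}$ with $h_n$ nonincreasing, then $\sum_{k\le l}\NN_k=O(l)$.
Hence $\gamma=1$ and
\[
\limsup_{n\to\infty}\ \pm\xi_n(h_n)/\sqrt{2\log\log n}=\sigma_0\quad a.s.
\]
If $\HH_n=[n^{-u},n^{-v}]$ with $0<v<u<1/d$, then $\NN_k\asymp k$ and $\gamma=2$.
Uniformity over a polynomial range of bandwidths thus costs exactly a factor
$\sqrt2$.
\end{rem}

\begin{theo}\label{T3}
Assume $(HK1)$ and $(HK2)$, let $f$ be any density, and let $nh_n^d\to\infty$.
\begin{itemize}
\item[(i)] If $x_n\to\infty$ and $x_n^2h_n^d\to0$, then
$x_n^{-2}\log\PP(\pm\xi_n(h_n)>x_n)\to-1/(2\sigma_0^2)$.
\item[(ii)] If $h_n'/h_n\to\infty$ and $h_n'^d\log\log(h_n'/h_n)\to0$, then, in
probability,
\[
\sup_{h_n\le h\le h_n'}\frac{\pm\xi_n(h)}{\sqrt{2\log\log(h_n'/h_n)}}\to\sigma_0 .
\]
\end{itemize}
\end{theo}

\begin{rem}
The condition $nh_n^d\to\infty$ is the one needed for consistency. The upper
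restrictions are of the right order too. If $f$ has compact support, the
Cauchy--Schwarz inequality gives
$-\xi_n(h)\le\sqrt n\,\E\|f_{n,h}-\E f_{n,h}\|_1\le Ch^{-d/2}$ for $h\le1$. So
Theorem \ref{T3}(i) fails as soon as $x_n^2h_n^d\ge C^2$, and Theorem \ref{T2}
fails for $\HH_n=\{h_n\}$ when $h_n^d\log\log n\to\infty$.
\end{rem}

\subsection{The distance to the true density}

To treat $\zeta_n$ we need to control the bias.
\begin{itemize}
\item[$(Hf)$] For some integer $r\ge1$, the weak derivatives of $f$ of order at
most $r$ are in $L_2(\R^d)$, and $\int u^{\mathbf i}K(u)du=0$ for all
multi-indices with $1\le|\mathbf i|<r$.
\end{itemize}
Put $B:=(-1)^r\sum_{|\mathbf i|=r}(\mathbf i!)^{-1}\big(\int u^{\mathbf i}K(u)du\big)
\partial^{\mathbf i}f$. For $a\ge0$, let $\vartheta_a:=aB/\sqrt f$ on $\{f>0\}$, and
\[
\kappa(a):=\int \E\sgn\big(\Gamma(0)+\vartheta_a(x)\big)\,P(dx),\qquad
\sigma^2(a):=\int\Sigma(\vartheta_a(x))\,P(dx)-\kappa(a)^2 .
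\]
Both functions are continuous, $\kappa(0)=0$ and $\sigma(0)=\sigma_0$. We check in
Lemma \ref{Lvar} that $\sigma(a)>0$.

\begin{theo}\label{T4}
Assume $(HK1)$, $(HK2)$ and $(Hf)$.
\begin{itemize}
\item[(i)] If $(HV)$ holds and $n(\sup\HH_n)^{d+2r}\to0$, then Theorem \ref{T2}
is true with $\zeta_n$ in place of $\xi_n$.
\item[(ii)] If $0<a_1\le a_2<\infty$, then, almost surely,
\[
\limsup_{n\to\infty}\ \sup_{h:\ a_1^2\le nh^{d+2r}\le a_2^2}
\frac{\pm\zeta_n(h)}{\sqrt{2\log\log n}}=\max_{a_1\le a\le a_2}\sigma(a).
\]
\item[(iii)] If $nh_n^{d+2r}\to a^2<\infty$, then Theorem \ref{T3}(i) is true with
$\zeta_n$ and $\sigma(a)$ in place of $\xi_n$ and $\sigma_0$.
\end{itemize}
\end{theo}

Some assumption on $f$ is unavoidable here. Over all densities, the order given by
(\ref{dev}) cannot be improved.

\begin{theo}\label{T5}
Let $d=1$, $K=1_{[-1/2,1/2]}$ and $h_n=n^{-1/5}$. There is a density $f$,
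supported by $[0,1]$ and lying between $1/2$ and $3/2$ on that interval, such
that, almost surely,
\[
0<\limsup_{n\to\infty}\ \zeta_n(h_n)/\sqrt{\log n}\le\sqrt2 .
\]
\end{theo}

\subsection{Applications to data-driven bandwidths and to testing}

Below, $\xi_n(\hat h_n)$ and $\zeta_n(\hat h_n)$ denote the random functions
$\xi_n$ and $\zeta_n$ evaluated at a random bandwidth $\hat h_n$.

\begin{coro}\label{C1}
Assume $(HK1)$ and $(HK2)$. Let $h_n$ be nonincreasing, let $\HH_n=\{h_n\}$ satisfy
$(HV)$, and suppose that $\hat h_n/h_n\to1$ almost surely. Then, for every density,
$\limsup\pm\xi_n(\hat h_n)/\sqrt{2\log\log n}=\sigma_0$ almost surely. If $(Hf)$
holds and $n\hat h_n^{d+2r}\to a^2\in(0,\infty)$ almost surely, then
$\limsup\pm\zeta_n(\hat h_n)/\sqrt{2\log\log n}=\sigma(a)$ almost surely.
\end{coro}
The proof is given at the end of Section \ref{S2}.

\medskip
\noindent\textbf{Example 1: plug-in rules.} The second assertion applies to
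$\hat h_n=\hat c_n\,n^{-1/(d+2r)}$ whenever $\hat c_n$ converges almost surely to a
positive constant. Estimating that constant leaves the law unchanged.

\medskip
\noindent\textbf{Example 2: a distribution-free threshold.} To test $f=f_0$, take
$\HH_n=[n^{-u},n^{-v}]$ with $0<v<u<1/d$, and reject when
\[
\sup_{h\in\HH_n}\sqrt n\,\big(\|f_{n,h}-K_h*f_0\|_1-\E_{f_0}\|f_{n,h}-K_h*f_0\|_1\big)
>c\sqrt{\log\log n}.
\]
If $f\ne f_0$, strong $L_1$ consistency makes the left side at least of order
$\sqrt n$. By Theorem \ref{T2}, when $c>2\sigma_0$ the test almost surely makes
finitely many errors, for all $f_0$ and $f$. When $c<2\sigma_0$ it rejects a true
hypothesis infinitely often.

\section{Proof of Theorems \ref{T2}, \ref{T3} and \ref{T4}}\label{S2}

We place $(n,h)$ on a fine geometric grid, find the exact exponential order of the
tail at each node, and show that oscillations between nodes are negligible. This
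is how Einmahl and Mason (2000) and, with a grid in the bandwidth, Varron and Van
Keilegom (2011) retain exact constants for the supremum norm. Their estimates
concern linear statistics, so both estimates have to be established anew here.
We do so by Poissonization, which was used for $L_1$ norms by Horv\'ath (1991),
Beirlant and Mason (1995) and Gin\'e, Mason and Zaitsev (2003).

\subsection{Poissonization}

Two cases are treated together.
\begin{itemize}
\item Case A: $f$ is arbitrary, $g_h:=K_h*f$, $\eta_n:=\xi_n$ and $a(t,h):=0$.
\item Case B: $(Hf)$ holds, $g_h:=f$, $\eta_n:=\zeta_n$ and
$a(t,h):=(th^{d+2r})^{1/2}$.
\end{itemize}
Let $b_h:=K_h*f-g_h$. In both cases $\|b_h\|_1\to0$ as $h\to0$. In case B,
$b_h=\int K_h(y)R_y\,dy$, where $R_y$ is $f(\cdot-y)$ minus its Taylor polynomial in
$y$ of degree $r-1$, and $\|R_y\|_2\le C|y|^r$. Taylor's formula and the continuity
of translations in $L_2$ give
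\begin{equation}\label{bias}
h^{-r}b_h\to B\ \text{ in }L_2,\qquad
\|b_h-b_{h'}\|_2\le C(h\vee h')^r\|K_h-K_{h'}\|_1 .
\end{equation}

We write $|x|$ for the maximum norm, $\ov Y:=Y-\E Y$ and
$\Lambda_Y(\lambda):=\log\E e^{\lambda\ov Y}$. Chernoff's bound shows that if
$\Lambda_Y(\lambda)\le v\lambda^2$ for $|\lambda|\le1/b$, then
\begin{equation}\label{bern}
\PP\big(|\ov Y|>2\sqrt{vu}+2bu\big)\le2e^{-u},\qquad u>0.
\end{equation}
The function $p_h(x):=h^{-d}P(x+[-h/2,h/2]^d)$ tends to $f$ in $L_1$ and at every
Lebesgue point of $f$. We use dominated convergence in the version where the
dominating functions converge in $L_1$. The letters $C,c$ denote positive
constants that may change from line to line.

Let $T_1<T_2<\cdots$ be the jump times of a unit Poisson process $N$ independent
of the sample. Then $\Pi:=\sum_i\delta_{(T_i,X_i)}$ is a Poisson process with
intensity $\nu(d\tau,dz):=d\tau\,P(dz)$. For a function $k(x,\tau,z)$ put
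$I_k(x):=\int k(x,\cdot)\,d(\Pi-\nu)$. With
$k_{t,h}(x,\tau,z):=1_{\{\tau\le t\}}K_h(x-z)$ and $\beta\in L_1$, define
\[
W_{t,h}:=I_{k_{t,h}},\qquad
F_\beta(t,h):=\|W_{t,h}+tb_h+\beta\|_1
=\Big\|\sum_{T_i\le t}K_h(\cdot-X_i)-tg_h+\beta\Big\|_1,
\]
\[
G(t,h):=t^{-1/2}\Big(\ov{F_0}(t,h)-\kappa(a(t,h))\,\ov N(t)\Big).
\]

We call \emph{regime} a sequence of triples $(t,h,s)$, whose index we omit, such that
\[
h\to0,\qquad th^d\to\infty,\qquad s\to\infty,\qquad sh^d\to0,\qquad
a(t,h)\text{ is bounded}.
\]
In a regime $s=o(t)$. The regime has \emph{type} $a$ if $a(t,h)\to a$; this can
always be arranged along a subsequence. In case A the type is $0$. A limit that
holds in every regime holds uniformly over any family of triples from which every
selection is a regime. We use this remark without further mention.

\subsection{Moderate deviations at a node}

\subsubsection{Step 1: a local inequality}

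The next lemma turns an $L_2$ distance between kernels into an exponential bound
for a difference of $L_1$ norms. It requires nothing of $f$. The use of H\"older's
inequality over independent subfamilies is the one in Janson (2004).

\begin{lem}\label{Lloc}
Let $k,k'$ be bounded Borel functions that vanish when $|x-z|>\ell/2$ and when
$\tau$ is large. Let $q:=k-k'$, let $\beta,\beta'\in L_1$, and for a Borel set $A$ let
$\Phi:=\int_A(|I_k+\beta|-|I_{k'}+\beta'|)\,dx$. If
$4|\lambda|\ell^d\|q\|_\infty\le1$, then
\[
\Lambda_\Phi(\lambda)\le16\lambda^2\ell^d\int_A
\Big(\int q(x,\cdot)^2d\nu+(\beta(x)-\beta'(x))^2\Big)dx .
\]
In particular $\Var\Phi$ is at most $32\ell^d$ times the integral over $A$.
\end{lem}
\begin{pf}
Let $y(x)$ be the integrand of $\Phi$, set to zero outside $A$. Fix $x\in A$, and
put $w:=\int q(x,\cdot)^2d\nu$ and $D:=|\beta(x)-\beta'(x)|$. Then
$|y(x)|\le|I_q(x)|+D$. Let $y^*(x)$ be an independent copy of $y(x)$ and let
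$\mu:=\lambda\ell^d$. By Jensen's inequality, symmetry and the convexity of $\cosh$,
\[
\E e^{\mu\ov{y(x)}}\le\E\cosh\big(\mu(y(x)-y^*(x))\big)\le\E\cosh(2\mu y(x))
\le\tfrac12\E\cosh(4\mu I_q(x))+\tfrac12\cosh(4\mu D).
\]
The exponential formula for Poisson integrals, with $e^u-1-u\le u^2$ for $|u|\le1$,
bounds the right side by $\exp(16\mu^2(w+D^2))$.

For fixed $x$ the variables $y(x+\ell j)$, $j\in\mathbb Z^d$, are independent, since
they depend on the points of $\Pi$ above cubes with disjoint interiors. Moreover
$\Phi$ is the average of $\ell^d\sum_jy(x+\ell j)$ over $x\in[0,\ell)^d$. By
H\"older's inequality, the log-Laplace transform of an average is at most the
average of the log-Laplace transforms. Hence
$\Lambda_\Phi(\lambda)\le\ell^{-d}\int_A\Lambda_{y(x)}(\lambda\ell^d)\,dx$, and the
result follows.
\end{pf}

\subsubsection{Step 2: means and covariances}

\begin{lem}\label{Lvar}
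Let $(t,h,s)$ be a regime of type $a$.
\begin{itemize}
\item[(i)] $\Var G(t,h)\to\sigma^2(a)$, and $\sigma^2(a)>0$.
\item[(ii)] Let $\varphi:=\min(f,L)$ for a fixed $L$, and let
$0\ne v=O(\sqrt{ts})$. Then
\[
\limsup\big|v^{-1}\big(\E F_{v\varphi}(t,h)-\E F_0(t,h)\big)-\kappa(a)\big|
\le\|f-\varphi\|_1 .
\]
\item[(iii)] If $(t',h',s)$ is another regime of type $a$, and
$|\log(t/t')|+|\log(h/h')|\to\infty$, then $\Cov(G(t,h),G(t',h'))\to0$.
\end{itemize}
\end{lem}
\begin{pf}
Put $\wt W:=(h^d/t)^{1/2}W_{t,h}$ and $\wt b:=(th^d)^{1/2}b_h$. Let $x$ be a
Lebesgue point of $f$. For bounded, compactly supported functions $\phi$, consider
the variables
\[
(th^d)^{-1/2}\int1_{\{\tau\le t\}}\,\phi\big((z-x)/h\big)\,d(\Pi-\nu).
\]
Their covariances tend to $f(x)\int\phi\phi'$, and their cumulants of order $j\ge3$
are $O((th^d)^{1-j/2})$. They therefore converge jointly, with all moments, to
$\sqrt{f(x)}\int\phi\,d\W$. The choice $\phi=K(u-\cdot)$ gives
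$\wt W(x+hu)\to\sqrt{f(x)}\,\Gamma(u)$. By (\ref{bias}), $\wt b(x)$ and
$\wt b(x+hu)$ tend to $aB(x)$ (to $0$ in case A) in $L_2(\R^d\times[-1,1]^d)$.
Passing to a subsequence, we may assume that they do so almost everywhere.

(i) The values of $\wt W$ at points more than $h$ apart are independent, so
\[
t^{-1}\Var F_0(t,h)=\int\!\!\int_{|u|\le1}
\Cov\big(|\wt W+\wt b|(x),\,|\wt W+\wt b|(x+hu)\big)\,du\,dx .
\]
The integrand is bounded in absolute value by $Cp_{3h}(x)$. Hence the integral
tends to $\int\Sigma(\vartheta_a)\,dP$. Let $\wt N(x)$ be the variable above with
$\phi=1_{[-1/2,1/2]^d}$. In the same way,
\[
t^{-1}\Cov(F_0(t,h),N(t))=\int\Cov\big(|\wt W+\wt b|(x),\wt N(x)\big)dx
\to\int\Cov\big(|\Gamma(0)+\vartheta_a|,\W([-\tfrac12,\tfrac12]^d)\big)dP .
\]
By Gaussian integration by parts and $\int K=1$, this limit is $\kappa(a)$. As
$\Var N(t)=t$, we get $\Var G(t,h)\to\sigma^2(a)$.

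For positivity, let $R(u):=\E\Gamma(0)\Gamma(u)$ and
$c_j(y):=(d/dy)^j\,\E|\Gamma(0)+y|$. The Hermite expansion reads
$\Sigma(y)=\sum_{j\ge1}c_j(y)^2(j!)^{-1}\int R^j$. All terms are nonnegative, since
$R^j$ is positive definite. The first is $c_1(y)^2$, since $\int R=1$, and the
second is positive. Finally
$\int c_1(\vartheta_a)^2dP\ge(\int c_1(\vartheta_a)dP)^2=\kappa(a)^2$.

(ii) The difference quotient equals
\[
\int\varphi(x)\int_0^1\E\sgn\big(\wt W(x)+\wt b(x)
+\theta v(h^d/t)^{1/2}\varphi(x)\big)\,d\theta\,dx,
\]
and $v(h^d/t)^{1/2}=O(\sqrt{sh^d})\to0$. Where $\varphi(x)>0$, the limit law of
$\wt W(x)$ has no atom. So the quotient tends to
$\int\varphi\,\E\sgn(\Gamma(0)+\vartheta_a)\,dx$, which is within
$\|f-\varphi\|_1$ of $\kappa(a)$.

(iii) By symmetry and passage to subsequences, two situations have to be considered.

\emph{First situation: $t/t'\to0$.} In $G(t',h')$, replace $k_{t',h'}$ by
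$k_{t',h'}-k_{t,h'}$ and $N(t')$ by $N(t')-N(t)$, and recentre. The new variable is
independent of $G(t,h)$. By Lemma \ref{Lloc} it differs from $G(t',h')$ by a
variable of variance at most $Ct/t'$. The covariance thus tends to $0$.

\emph{Second situation: $t\asymp t'$ and $h/h'\to0$.} This forces $a=0$. By Lemma
\ref{Lloc}, (\ref{bias}) and $\kappa(0)=0$, we may drop the bias and the term in $N$
from both variables. With $\wt W'$ associated to $(t',h')$, the covariance becomes
\begin{equation}\label{cross}
\int\!\!\int_{|u|\le1}(h'/h)^{d/2}\Cov\big(|\wt W(x)|,|\wt W'(x+h'u)|\big)\,du\,dx .
\end{equation}
Write $\wt W'(x+h'u)=U+V$, where $V$ is the part of the integral over
$\{|z-x|\le h/2\}$. Then $U$ is independent of $(\wt W(x),V)$, and
$\E V^2\le C(h/h')^dp_h(x)$. With $\psi(y):=\E|U+y|-\E|U|$, the covariance in
(\ref{cross}) equals $\Cov(|\wt W(x)|,\psi(V))$. Since $|\psi(y)|\le|y|$, the
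integrand is at most $Cp_h(x)$ in absolute value.

It remains to show that $\E\psi(V)^2=o((h/h')^d)$ at each Lebesgue point with
$f(x)>0$. We have $|\psi(y)|\le|y|\big(|\E\sgn U|+2\PP(|U|\le|y|)\big)$. Hence, for
$\e>0$,
\[
\E\psi(V)^2\le\big(|\E\sgn U|+2\PP(|U|\le\e)\big)^2\,\E V^2+\e^{-2}\,\E V^4 .
\]
Now $\E V^4\le3(\E V^2)^2+C(t'h'^d)^{-1}\E V^2=o(1)\,\E V^2$, and $U$ converges in law
to a nondegenerate centred normal variable. Taking the limit and then letting
$\e\to0$ proves the claim.
\end{pf}

\subsubsection{Step 3: Laplace transforms}

\begin{lem}\label{Llap}
Let $(t,h,s)$ and $(t',h',s)$ be regimes, let $c_1,c_2$ be fixed reals, and put
$Z:=c_1G(t,h)+c_2G(t',h')$. Then $s^{-1}\Lambda_Z(\sqrt s)-\frac12\Var Z\to0$.
\end{lem}
\begin{pf}
For a Borel set $A\subset\R^d$, define $Z(A)$ like $Z$, but with the $L_1$ norms
taken over $A$ and with $N$ counting only the points marked in $A$. This is an
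additive set function. Let $\mu$ be the measure with density $f+p_h+p_{h'}$, of
total mass $3$. Lemma \ref{Lloc} with $k'=0$ and $\beta'=\beta$, the Laplace
transform of the Poisson law and H\"older's inequality give
\begin{equation}\label{ZA}
\Lambda_{Z(A)}(\lambda)\le C\lambda^2\mu(A)\qquad\text{for }|\lambda|\le c\sqrt{t\wedge t'} .
\end{equation}

Put $\ell:=h\vee h'$ and fix $L>1$. Tile $\R^d$ with cubes of side $L\ell$, and
shrink each of them about its centre to a cube $Q$ of side $(L-1)\ell$. The
variables $Z(Q)$ are independent. By averaging over translations of the tiling, we
can choose it so that the corridors between the cubes $Q$ have $\mu$-measure at
most $3d/L$. Discard the cubes with $\mu(Q)>L\operatorname{vol}(Q)$; their total
volume is at most $3/L$. Let $A$ be the union of the remaining cubes. Since the
density of $\mu$ tends to $3f$ in $L_1$,
\begin{equation}\label{rest}
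\limsup\mu(A^c)\le3d/L+3\sup\{P(D):\operatorname{vol}(D)\le3/L\},
\end{equation}
and the right side tends to $0$ as $L\to\infty$.

Let $\lambda_0:=\min\big(c\sqrt{t\wedge t'},(L^{d+1}\ell^d)^{-1/2}\big)$, so that
$\sqrt s/\lambda_0\to0$. Each remaining cube satisfies $\lambda_0^2\mu(Q)\le1$, and
(\ref{ZA}) gives $\E\cosh(\lambda_0Z(Q))-1\le C\lambda_0^2\mu(Q)$. For
$|\lambda|\le\lambda_0$ and real $y$, a comparison of power series yields
\[
\big|e^{\lambda y}-1-\lambda y-\tfrac12\lambda^2y^2\big|
\le2(|\lambda|/\lambda_0)^3\big(\cosh(\lambda_0y)-1\big).
\]
Hence $\Lambda_{Z(Q)}(\lambda)=\frac12\lambda^2\Var Z(Q)+O(|\lambda|^3\mu(Q)/\lambda_0)$,
uniformly in $Q$. Summing over $Q$,
\[
\Lambda_{Z(A)}(\lambda)=\tfrac12\lambda^2\Var Z(A)+o(s)\qquad\text{for }\lambda=O(\sqrt s).
\]
For conjugate exponents $p,q$, apply H\"older's inequality to $Z=Z(A)+Z(A^c)$ and to
$Z(A)=Z-Z(A^c)$. With (\ref{ZA}) this gives
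\[
\tfrac1{2p}\Var Z(A)-Cq\mu(A^c)-o(1)\le s^{-1}\Lambda_Z(\sqrt s)
\le\tfrac p2\Var Z(A)+Cq\mu(A^c)+o(1).
\]
By (\ref{ZA}) again, $\Var Z(A)\le C$ and $|\Var Z-\Var Z(A)|\le C\mu(A^c)^{1/2}$. We
conclude from (\ref{rest}), letting $L\to\infty$ and then $p\downarrow1$.
\end{pf}

In a regime of type $a$, Lemmas \ref{Lvar}(i) and \ref{Llap} show that
$s^{-1}\Lambda_{G(t,h)}(\lambda\sqrt s)\to\lambda^2\sigma^2(a)/2$ for every real
$\lambda$. The G\"artner--Ellis theorem (Dembo and Zeitouni (1998), Theorem 2.3.6)
then gives
\begin{equation}\label{mdpG}
s^{-1}\log\PP\big(\pm G(t,h)>y\sqrt s\big)\to-y^2/(2\sigma^2(a)),\qquad y>0.
\end{equation}

\subsection{Oscillations}

Let $\RR_\delta(t,h):=[(1-\delta)t,(1+\delta)t]\times[(1-\delta)h,(1+\delta)h]$. In
this subsection $\delta$ may depend on $\e$, $M$, $K$, $f$ and an upper bound for
$a(t,h)$, but not otherwise on the regime.

\subsubsection{Step 1: chaining}

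\begin{lem}\label{Losc}
Given $\e,M>0$, for all small enough $\delta>0$ we have eventually, in every regime,
\[
\sup_{\beta\in L_1}\PP\Big(\sup_{(t',h')\in\RR_\delta(t,h)}
\big|\ov{F_\beta}(t',h')-\ov{F_\beta}(t,h)\big|>\e\sqrt{ts}\Big)\le e^{-Ms}.
\]
\end{lem}
\begin{pf}
Take two points of $\RR_{1/4}(t,h)$ with $|t'-t''|\le\Delta t$ and
$|h'-h''|\le\Delta h$, where $\Delta\le1$. By $(HK1)$ and $(HK2)$,
$\|K_{h'}-K_{h''}\|_2^2\le Ch^{-d}\Delta^\alpha$. By (\ref{bias}),
$h^d\|t'b_{h'}-t''b_{h''}\|_2^2\le Ct\Delta^\alpha$. Lemma \ref{Lloc} with $\ell=2h$
and (\ref{bern}) give, for all $u>0$ and $\beta\in L_1$,
\begin{equation}\label{incr}
\PP\Big(\big|\ov{F_\beta}(t',h')-\ov{F_\beta}(t'',h'')\big|
>C\big(\sqrt{t\Delta^\alpha u}+u\big)\Big)\le2e^{-u}.
\end{equation}
For $j\ge0$, let $\mathcal G_j$ be the grid of $\RR_\delta(t,h)$ with relative mesh
$\delta2^{-j}$ in both coordinates. It has at most $9\cdot4^j$ points. Let
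$\mathcal G_{-1}:=\{(t,h)\}$, and link each point of $\mathcal G_j$ to a nearest
point of $\mathcal G_{j-1}$. Let $J$ be the least integer with
$2^{-\alpha J}\le s/t$, so that $J=O(\log(t/s))$. Apply (\ref{incr}) to the links of
level $j\le J$ with $u_j:=(M+1)s+2j$. Outside an event of probability
$Ce^{-(M+1)s}$, the supremum restricted to $\mathcal G_J$ is at most
\[
C\sum_{j=0}^J\Big(\sqrt{t(\delta2^{-j})^\alpha u_j}+u_j\Big)
\le C\delta^{\alpha/2}\sqrt{(M+1)ts}+O\big(s\log^2(t/s)\big).
\]
The last term is $o(\sqrt{ts})$.

Now let $(t'',h'')\in\mathcal G_J$ be nearest to $(t',h')$. By the triangle inequality,
\[
|F_\beta(t',h')-F_\beta(t'',h'')|\le C\big(|N(t')-N(t'')|+s+(N(2t)+t)\,s/t\big).
\]
The expectation of the right side is $O(s)$. Each of the $2^{J+1}$ time intervals
of $\mathcal G_J$ contains a Poisson number of points with mean at most $s$, and
this number exceeds $2s+u_J$ with probability at most $e^{-u_J}$. Also
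$\PP(N(2t)>4t)\le e^{-ct}$. So, outside an event of probability $Ce^{-(M+1)s}$, the
right side is $O(s+J)=o(\sqrt{ts})$ uniformly. It suffices to take $\delta$ small.
\end{pf}

\subsubsection{Step 2: return to the original sample}

\begin{prop}\label{Plin}
Given $\e,M>0$, there is $\delta>0$ such that eventually, in every regime,
\[
\PP\Big(\sup_{(n,h')\in\RR_\delta(t,h),\ n\in\mathbb N}
|\eta_n(h')-G(t,h)|>\e\sqrt s\Big)\le e^{-Ms}.
\]
\end{prop}
\begin{pf}
Write $\approx$ for equality up to $C\e\sqrt{ts}$, uniformly over
$(n,h')\in\RR_\delta(t,h)$, where $C$ depends only on $K$. We shall discard a bounded
number of events of probability $O(e^{-(M+1)s})$. By Doob's maximal inequality,
(\ref{bern}) and (\ref{ZA}), there is $C_M\ge1$ such that, for $\delta$ small, we may
assume
\[
\sup_{u\le2t}|\ov N(u)|\le C_M\sqrt{ts},\qquad
\sup_{|u-t|\le2\delta t}|\ov N(u)-\ov N(t)|\le\e\sqrt{ts},\qquad
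|G(t,h)|\le C_M\sqrt s .
\]
Put $v_n:=T_n-n=-\ov N(T_n)$. Since $s=o(t)$, we have $T_n\le2t$, hence
$|v_n|\le C_M\sqrt{ts}$, $|T_n-t|\le2\delta t$ and $v_n\approx-\ov N(t)$. The original
statistic is recovered exactly at time $T_n$:
\[
S_n(h'):=n\|f_{n,h'}-g_{h'}\|_1=F_{v_ng_{h'}}(T_n,h').
\]
Choose $\varphi=\min(f,L)$ with $\|f-\varphi\|_1\le\e/C_M$. Eventually
$\|g_{h'}-\varphi\|_1\le2\e/C_M$. Let $\mathcal V$ be the set of multiples of
$\e\sqrt{ts}$ in $[-C_M\sqrt{ts},C_M\sqrt{ts}]$, which has bounded cardinality, and
let $v\in\mathcal V$ be nearest to $v_n$. Then $S_n(h')\approx F_{v\varphi}(T_n,h')$.
Let $m_\beta:=\E F_\beta$, a deterministic function of two arguments. We treat in
turn the fluctuation of $F_{v\varphi}$, the effect of the shift on its mean, and
the effect of the random time on its mean.

Apply Lemma \ref{Losc} on $\RR_{2\delta}(t,h)$ to each element of $\mathcal V$. Then
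apply Lemma \ref{Lloc} with $k=k'$, noting that $h^dv^2\|\varphi\|_2^2=o(t)$. This gives
\[
F_{v\varphi}(T_n,h')-m_{v\varphi}(T_n,h')\approx\ov{F_{v\varphi}}(t,h)
\approx\ov{F_0}(t,h).
\]
By Lemma \ref{Lvar}(ii) and the uniform continuity of $\kappa$ on bounded sets, for
$\delta$ small,
\[
m_{v\varphi}(T_n,h')-m_0(T_n,h')\approx v\,\kappa(a(T_n,h'))
\approx-\kappa(a(t,h))\,\ov N(t).
\]
We claim that $m_0(T_n,h')\approx\E S_n(h')$. Let $u<u'$. Jensen's inequality, given
the unordered marks of the points up to time $u'$, shows that
$m_0(u,h')\ge(u/u')\,m_0(u',h')$. Given the past at time $u$, it shows that
$m_0(u',h')\ge m_0(u,h')-(u'-u)\|b_{h'}\|_1$. Moreover, for $u\asymp t$,
\[
\|b_{h'}\|_1\le\frac{m_0(u,h')}u\le\|b_{h'}\|_1
+C\int\min\Big(p_{h'},\sqrt{p_{h'}/(uh'^d)}\Big)\,dx\to0 .
\]
Hence $|m_0(T_n,h')-m_0(n,h')|\le o(1)|v_n|$. Since also
$|m_0(n,h')-\E S_n(h')|\le\|K\|_1\E|N(n)-n|\le C\sqrt t$, the claim follows.

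Adding the three relations gives $\sqrt n\,\eta_n(h')\approx\sqrt t\,G(t,h)$. For
$\delta$ small we have $|\sqrt{t/n}-1|\,C_M\le\e$, so that
$|\eta_n(h')-G(t,h)|\le C\e\sqrt s$. As $\e$ is arbitrary, the proof is complete.
\end{pf}

By (\ref{mdpG}) and Proposition \ref{Plin} with $M$ large and $\e$ small, every regime
$(n,h,s)$ of type $a$ with integer $n$ satisfies
\begin{equation}\label{mdp}
s^{-1}\log\PP\big(\pm\eta_n(h)>y\sqrt s\big)\to-y^2/(2\sigma^2(a)),\qquad y>0.
\end{equation}
Taking $s=x_n^2$ and $y=1$ proves Theorems \ref{T3}(i) and \ref{T4}(iii).

\subsection{Outer bounds}

Consider a sequence of nonempty sets $\TT\subset\mathbb N\times(0,\infty)$ and of
numbers $s$, such that every selection of $(n,h)\in\TT$ makes $(n,h,s)$ a regime. Let
$\NN(\TT)$, assumed finite, be the number of \emph{cells}
$[2^k,2^{k+1})\times[2^{-j-1},2^{-j})$ that meet $\TT$.

\begin{lem}\label{Lout}
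If $\limsup\sup_{(n,h)\in\TT}\sigma(a(n,h))\le\bar\sigma$, then for each $y>0$,
\[
\PP\Big(\sup_{(n,h)\in\TT}\pm\eta_n(h)>y\sqrt s\Big)
\le\NN(\TT)\exp\Big(-s\Big(\frac{y^2}{2\bar\sigma^2}-o(1)\Big)\Big).
\]
\end{lem}
\begin{pf}
Take $\e<y$, $M>y^2/(2\bar\sigma^2)$ and $\delta$ as in Proposition \ref{Plin}. Cover
$\TT$ by at most $C\delta^{-2}\NN(\TT)$ sets $\RR_\delta(t,h)$ with $(t,h)\in\TT$. Each
of them contributes at most $\PP(\pm G(t,h)>(y-\e)\sqrt s)+e^{-Ms}$. Use
(\ref{mdpG}) and let $\e\to0$.
\end{pf}

For Theorems \ref{T2} and \ref{T4}(i), take
$\TT=\{(n,h):2^k\le n<2^{k+1},\,h\in\HH_n\}$ and $s=\log k$. Then $s\sim\log\log n$
on $\TT$, $(HV)$ shows that all selections are regimes, and their type is $0$. The
bound of Lemma \ref{Lout} is $\NN_k\,k^{-y^2/(2\sigma_0^2)+o(1)}$, which is summable
when $y>\sigma_0\sqrt{2\gamma}$. The Borel--Cantelli lemma gives the outer bound.

For Theorem \ref{T4}(ii) the argument is the same, with $\NN_k$ bounded and
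$\bar\sigma=\max_{[a_1,a_2]}\sigma$. For Theorem \ref{T3}(ii), take
$\TT=\{n\}\times[h_n,h_n']$ and $s=\log\log(h_n'/h_n)$. Then $\NN(\TT)\asymp e^s$, and
the bound tends to $0$ when $y>\sigma_0\sqrt2$.

\subsection{Inner bounds}

The second moment method only gives a probability $e^{-o(s)}$. Concentration raises
it to $1-o(1)$, a device that goes back to Frieze (1990). We use the following
result, from Theorems 3.1 and 6.7 of Boucheron, Lugosi and Massart (2013).

\begin{fact}\label{F1}
Let $Y$ be a bounded function of finitely many independent variables, and let $Y_i$
be its infimum over the $i$th variable. If $\sum_i(Y-Y_i)^2\le v$, then $\Var Y\le v$
and $\PP(\ov Y>x)\le e^{-x^2/(2v)}$ for all $x>0$.
\end{fact}

\begin{lem}\label{Lin}
Suppose that all the regimes selected from $\TT$ have the same type $a$, and that
$\liminf s^{-1}\log\NN(\TT)\ge\gamma'>0$. If $y<\sigma(a)\sqrt{2\gamma'}$, then
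$\PP\big(\sup_{(n,h)\in\TT}\pm\eta_n(h)>y\sqrt s\big)\to1$.
\end{lem}
\begin{pf}
The two signs are treated alike, so take the sign $+$. We may assume that $y>0$ and
that $\TT$ has one point in each cell that it meets. Put $\sigma:=\sigma(a)$,
$Y:=\max_\TT\eta_n(h)$ and $p:=\exp(-sy^2/(2\sigma^2))$.

Fix $\e>0$. By Lemma \ref{Lvar}(iii) and a diagonal argument, there is $D$ such that,
eventually, $\Cov(G(n,h),G(n',h'))\le\e$ for all pairs of points of $\TT$ with
$|\log(n/n')|+|\log(h/h')|\ge D$. Choose a subset $\TT'$ of $\TT$ whose points are
pairwise separated in this sense, with cardinality $N'\ge\NN(\TT)/C_D$. Then
$N'p\to\infty$. Let $U$ be the number of points of $\TT'$ at which
$\eta_n(h)>y\sqrt s$. By (\ref{mdp}), $\E U=N'p\,e^{o(s)}$.

For two distinct points of $\TT'$, the variance of $G(n,h)+G(n',h')$ is at most
$2\sigma^2+2\e+o(1)$. Proposition \ref{Plin}, Lemma \ref{Llap} and Chernoff's bound give
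\[
\PP\big(\eta_n(h)>y\sqrt s,\ \eta_{n'}(h')>y\sqrt s\big)
\le\exp\Big(-\frac{sy^2}{\sigma^2+\e}+o(s)\Big)
\le p^2\exp\big(\e y^2s/\sigma^4+o(s)\big),
\]
uniformly over such pairs. Therefore
$\PP(U>0)\ge(\E U)^2/\E U^2\ge\exp(-\e y^2s/\sigma^4-o(s))$. Since $\e$ is arbitrary,
\begin{equation}\label{weak}
\PP(Y>y\sqrt s)\ge e^{-o(s)} .
\end{equation}

If the maximum $Y$ is attained at $(n,h)$, then $Y-Y_i\le2\|K\|_1/\sqrt n$ for
$i\le n$, and $Y_i=Y$ for $i>n$. So Fact \ref{F1} applies with $v=4\|K\|_1^2$. Its tail
bound and (\ref{weak}) force $\E Y\ge(y-o(1))\sqrt s$. This holds for every
$y<\sigma\sqrt{2\gamma'}$, and $\Var Y\le v$. Chebyshev's inequality finishes the proof.
\end{pf}

For Theorems \ref{T2} and \ref{T4}(i), let $0<\gamma'<\gamma$. By the definition of
$\gamma$, we have $\sum_{2^l\le k<2^{l+1}}\NN_k\ge2^{l\gamma'}$ for infinitely many
$l$. Along these $l$, apply Lemma \ref{Lin} to
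\[
\TT=\big\{(n,h):\ 2^{2^l}\le n<2^{2^{l+1}},\ h\in\HH_n\big\},\qquad s=l\log2 .
\]
On this set $\log\log n=s+O(1)$. Events whose probabilities tend to $1$ occur
infinitely often almost surely. Hence the upper limit is at least
$\sigma_0\sqrt{\gamma'}$, and we let $\gamma'\uparrow\gamma$.

For Theorem \ref{T4}(ii), let $a$ maximize $\sigma$ on $[a_1,a_2]$. Use the same $\TT$
and $s$, with $\HH_n=\{(a^2/n)^{1/(d+2r)}\}$ and $\gamma'=1$. For Theorem \ref{T3}(ii),
use $\TT=\{n\}\times[h_n,h_n']$, $s=\log\log(h_n'/h_n)$ and $\gamma'=1$. Theorems
\ref{T2}, \ref{T3} and \ref{T4} are proved. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{C1}}: In the second assertion put
$h_n:=(a^2/n)^{1/(d+2r)}$. Fix $\e>0$, and take $\delta$ from Proposition \ref{Plin}
with $M=3$. Cover $\{(n,h_n):2^k\le n<2^{k+1}\}$ by $O(k)$ sets $\RR_{\delta/3}$ centred
at its points, and let $s=\log k$. If $|h/h_n-1|\le\delta/3$, then $(n,h)$ and
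$(n,h_n)$ lie in the same enlarged set $\RR_\delta$. By the Borel--Cantelli lemma,
almost surely for all large $k$, we have
$|\eta_n(h)-\eta_n(h_n)|\le2\e\sqrt{\log k}$ for all such $n$ and $h$. Thus
$\eta_n(\hat h_n)-\eta_n(h_n)=o(\sqrt{\log\log n})$, and Theorems \ref{T2} and
\ref{T4}(ii) apply. \hfill$\Box$

\section{Proof of Theorem \ref{T5}}\label{S3}

The upper bound follows from (\ref{dev}). For the lower bound we use the fact that,
where the bias dominates the noise, the error is linear in the sample, with
coefficients given by the sign of the bias. We build $f$ so that a small change of
$n$ can set the average of this sign on each of about $\log n$ intervals separately.

\subsection{Step 1: construction of the density}

For a large integer $m$, put
\[
J:=\Big\lfloor\frac{\log m}{20\log30}\Big\rfloor,\qquad\theta:=m^{-1/10},\qquad
\pi_j:=m^{-1/4}30^{-j},\qquad I_j:=\Big[\frac{j-1}J,\frac jJ\Big).
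\]
Then $m^{-3/10}\le\pi_j\le m^{-1/4}$ for $0\le j\le J$, and $2^J\le m^{1/40}$. Let $\chi$
be the $1$-periodic function equal on $[0,1)$ to
\[
1_{[0,\theta)}+1_{[1/3,1/3+\theta)}-2\cdot1_{[2/3,2/3+\theta)} .
\]
Outside the support of $\chi$, its primitive $\int_0^y\chi$ equals $\theta\,\omega(y)$,
where $\omega$ is $1$-periodic and takes the values $1,2,0$ on the successive thirds
of $[0,1)$. For $1\le j\le J$, set $u_m(x):=m^{-1/20}\chi(x/\pi_j)$ on each period
$[i\pi_j,(i+1)\pi_j)$ contained in $I_j$, and set $u_m:=0$ elsewhere. This is a step
function with zero integral.

Let $f:=1_{[0,1]}+\sum_{l\ge1}u_{m_l}$, where $m_l$ increases so fast that
\begin{itemize}
\item $\sum_l\|u_{m_l}\|_\infty\le1/2$, and $\sum_{i>l}\|u_{m_i}\|_\infty\le1/m_l$ for
each $l$;
\item the step function $1_{[0,1]}+\sum_{i<l}u_{m_i}$ has at most $m_l^{1/20}$ jumps.
\end{itemize}
Then $f$ is a density with the announced bounds. From now on $m=m_l$ and $l\to\infty$.

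For each $\varepsilon\in\{-1,1\}^J$ there is an integer $n=n(\varepsilon)$ with
$h_m-\pi_0\le h_n\le h_m$ such that the fractional parts $\tau_j$ of $h_n/\pi_j$,
$1\le j\le J$, satisfy
\begin{equation}\label{pattern}
\tau_j\in[1/3,2/5]\ \text{ if }\varepsilon_j=1,\qquad
\tau_j\in[3/5,2/3]\ \text{ if }\varepsilon_j=-1 .
\end{equation}
Indeed, an interval of length $\pi_{j-1}/15=2\pi_j$ contains a full period of length
$\pi_j$, hence an interval of length $\pi_j/15$ on which the $j$th condition holds.
After $J$ steps we are left with an interval of length at least $m^{-3/10}/15$, whereas
$h_n-h_{n+1}\le m^{-6/5}$ for $n\ge m$. Note that $m\le n\le m+Cm^{19/20}$.

\subsection{Step 2: linearization of the error}

Fix $n=n(\varepsilon)$, and put $b:=K_{h_n}*f-f$ and $w:=f_{n,h_n}-\E f_{n,h_n}$. Both
vanish outside $[-h_m,1+h_m]$. Call a point $x$ of this interval \emph{exceptional} if
it is within $h_m$ of an endpoint of some $I_j$ or of a jump of
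$1_{[0,1]}+\sum_{i<l}u_{m_i}$, or if one of $x$, $x\pm h_n/2$ is in the support of
$u_m$. The exceptional set has measure at most
$C(h_m(J+m^{1/20})+\theta)\le Cm^{-1/10}$. At any other point $x\in I_j$,
\[
b(x)=\frac{m^{-1/20}\,\theta\,\pi_j}{h_n}
\Big[\omega\Big(\frac{x+h_n/2}{\pi_j}\Big)-\omega\Big(\frac{x-h_n/2}{\pi_j}\Big)\Big]
+O(1/m).
\]
Since $\tau_j\in[1/3,2/3]$, the two arguments of $\omega$ lie in different thirds, and
the bracket is a nonzero integer. Hence $|b(x)|\ge m^{-1/4}/2$, and $b(x)$ has the sign
of the bracket.

We have $\E w(x)^2\le Cm^{-4/5}$ and
$0\le|w+b|-|b|-w\sgn b\le2\min(|w|,w^2/|b|)$. The integral of this remainder thus has
expectation at most $C(m^{-1/10}m^{-2/5}+m^{-4/5}m^{1/4})\le Cm^{-1/2}$. As the
remainder is nonnegative,
\begin{equation}\label{linear}
\zeta_n(h_n)\ge\sqrt n\int w\sgn b\;-C
=\frac1{\sqrt n}\sum_{i\le n}\ov{\psi_n(X_i)}-C,
\qquad\psi_n:=K_{h_n}*\sgn b .
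\end{equation}

Let $\tau\in[1/3,2/3]$. On a proportion $2-3\tau$ of each third, the shift
$y\mapsto y+\tau$ advances by one third, and on the rest it advances by two. The
increments of $\omega$ are $1,-2,1$ in the first case and $-1,-1,2$ in the second. The
mean of $\sgn(\omega(y+\tau)-\omega(y))$ over a period is therefore
$\frac13(2-3\tau)-\frac13(3\tau-1)=1-2\tau$. Put
$\phi_n:=\sum_j(1-2\tau_j)1_{I_j}$. A window of length $h_n$ contains at least
$m^{1/20}/2$ periods, so the bound on the exceptional set gives
\begin{equation}\label{approx}
\int_0^1|\psi_n-\phi_n|\le Cm^{-1/20}.
\end{equation}

\subsection{Step 3: end of the proof of Theorem \ref{T5}}

Both $\psi_n$ and $\phi_n$ are bounded by $1$. By (\ref{approx}) and
$n-m\le Cm^{19/20}$, the variance of
\[
\sum_{i\le n}\ov{\psi_n(X_i)}-\sum_{i\le m}\ov{\phi_n(X_i)}
\]
is at most $Cm^{19/20}$. By Chebyshev's inequality, this difference is at most
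$\sqrt m$ in absolute value for all $2^J$ integers $n(\varepsilon)$ simultaneously,
with probability at least $1-Cm^{1/40-1/20}$.

Let $B_j$ be the number of indices $i\le m$ with $X_i\in I_j$, and choose
$\varepsilon$ so that $\varepsilon_j\ov{B_j}\ge0$ for all $j$. By (\ref{pattern}), for
$n=n(\varepsilon)$,
\[
\sum_{i\le m}\ov{\phi_n(X_i)}=\sum_{j\le J}(1-2\tau_j)\ov{B_j}
\ge\frac15\sum_{j\le J}|\ov{B_j}| .
\]
Each $B_j$ is binomial with success probability between $1/(2J)$ and $3/(2J)$.
Comparing its second and fourth moments gives $\E|\ov{B_j}|\ge c\sqrt{m/J}$. The last
sum thus has mean at least $c\sqrt{mJ}$, and by Fact \ref{F1} its variance is at most
$4m$. Together with (\ref{linear}), this shows that for some $c>0$,
\[
\PP\Big(\max_{m_l\le n\le2m_l}\zeta_n(h_n)\ge c\sqrt{\log m_l}\Big)\to1 .
\]
These events occur infinitely often almost surely, which proves Theorem \ref{T5}.
\hfill$\Box$

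\end{document}
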